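# The directed Seifert–van Kampen theorem by halving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Grandis's Seifert–van Kampen theorem for the fundamental category of a directed space. The usual proof chooses a subdivision of each path, shows that the choice does not matter, and then sweeps across a grid on each homotopy. We define the required functor by a two-line recursion on the halves of a path. No subdivision is chosen, composition is preserved by construction, and homotopy invariance reduces to pasting two commutative squares. We also show that the "retract" form of Grandis's theorem is a special case of the basic form.

## 1. Statement, previous work, and what is new

Write $\Pi X$ for the fundamental category $\uparrow\!\Pi_1(X)$ of a d-space $X$. The definitions are recalled in §2.

**Theorem.** *Let $X$ be a d-space and $(X_i)$ a family of subspaces whose interiors cover $X$. Let $C$ be a category, and let $F_i\colon \Pi X_i\to C$ be functors such that, for all $i,j$, the functors $F_i$ and $F_j$ restrict to the same functor on $\Pi(X_i\cap X_j)$. Then there is a unique functor $F\colon\Pi X\to C$ that restricts to every $F_i$.*

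Here "restrict" means compose with the functor induced by inclusion. For two subspaces, the theorem says that

$$
\begin{array}{ccc}
\Pi(X_1\cap X_2)&\longrightarrow&\Pi X_1\\
\downarrow&&\downarrow\\
\Pi X_2&\longrightarrow&\Pi X
\end{array}
$$

is a pushout of categories. This is part (a) of Grandis's Pasting Theorem [7, Theorem 3.6]. Part (b) is proved in §4. If all paths are directed, one recovers the classical theorem for the fundamental groupoid of an arbitrary topological space.

### Previous proofs

Grandis's proof adapts Brown's proof for groupoids [2], which verifies the universal property in the manner of Crowell [5]. It has four stages:

1. Using a Lebesgue number, cut a path into pieces lying in the $X_i$, and multiply their values.
2. Using common refinements, show that the product does not depend on the subdivision.
3. Cut a homotopy into a grid, and move the path across it cell by cell.
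4. Using compatible subdivisions, show that composition is preserved.

This is the simplest proof of the directed theorem that I know in the literature. Bubenik's version for full subcategories [4] follows it, as does the Lean formalisation by Basold, Bruin and Lawson [1]. Gaucher's recent homotopical interpretation [6] uses the theorem as an input. For groupoids, arbitrary covers are treated by Brown and Razak Salleh [3].

The undirected theorem has two other well-known proofs. Grothendieck's covering-space proof, presented in [11], is short but requires universal covers. Lurie [10] deduces the groupoid theorem from an excision theorem for singular complexes. Neither proves the directed statement.

### What is new

The contribution is the proof in §3, and in particular the definition of the functor by recursion (2). It uses the fact that every path is *equal*, and not merely homotopic, to the concatenation of a unique pair of paths. Stage 2 disappears, stage 4 follows from the definition, and the grid in stage 3 shrinks to two cells. One induction principle gives existence, homotopy invariance and uniqueness. I have not found this proof in the literature, even for groupoids, nor the reduction of (b) to (a) in §4.

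The following ingredients are borrowed.

- Repeated bisection is the device of Bolzano and of Goursat's proof of Cauchy's theorem. Hanche-Olsen [8] applies it in that setting to a parameter square.
- Treating the interval as two copies of itself is the basis of Freyd's characterisation of $[0,1]$; see [9, §2].
- Pasting commutative squares is already central to Brown's proof.
- Lemma 1 is standard [7, 2.6(c) and 3.4(a)]. The use of a maximum in its proof appears, for example, in [6, §2].

No result from these sources is assumed.

## 2. Definitions and a standard lemma

Let $I=[0,1]$, and order $I^n$ coordinatewise. "Increasing" is meant in the weak sense. The *concatenation* $a*a'$ of paths with $a(1)=a'(0)$ is $a(2t)$ for $t\le\frac12$ and $a'(2t-1)$ for $t\ge\frac12$.

A *d-space* is a topological space $X$ with a set of continuous paths $I\to X$, called *d-paths*. This set contains the constant paths and is closed under concatenation and under precomposition with continuous increasing maps $I\to I$. The d-paths of a subspace are the d-paths of $X$ that lie in it.

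For $n=1,2$, an *$n$-cube* in $X$ is a continuous map $c\colon I^n\to X$ such that $cp$ is a d-path for every continuous increasing $p\colon I\to I^n$. Precomposing a cube with a continuous increasing map $I^m\to I^n$ gives a cube. A cube whose image lies in a subspace is a cube of that subspace.

The 1-cubes are the d-paths. A 2-cube $A$ is called a *square*. Its bottom, right, left and upper sides are the d-paths
$$
b=A(\cdot,0),\qquad r=A(1,\cdot),\qquad \ell=A(0,\cdot),\qquad u=A(\cdot,1).
$$
We always list the sides in this order. If $\ell$ and $r$ are constant, $A$ is a *homotopy* from $b$ to $u$. Write $[a]$ for the class of a d-path $a$ under the equivalence relation generated by homotopies.

The *fundamental category* $\Pi X$ has the points of $X$ as objects and the classes $[a]\colon a(0)\to a(1)$ as arrows. Constant paths give the identities, and $[a][a']=[a*a']$. We compose arrows from left to right, also in $C$. The routine check that $\Pi X$ is a category is included in the appendix.

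**Lemma 1.** *Let $c$ be an $n$-cube in a d-space $X$, and let $p,q\colon I\to I^n$ be continuous increasing paths with the same endpoints. Then $[cp]=[cq]$. In particular, the sides of every square satisfy*
$$
[b][r]=[\ell][u]\quad\text{in }\Pi X. \tag{1}
$$

*Proof.* Let $w=\max(p,q)$, taken coordinatewise. The map
$$(s,t)\mapsto(1-t)\,p(s)+t\,w(s)$$
is continuous, increasing in both variables, and independent of $t$ when $s$ is $0$ or $1$. Composing it with $c$ gives a homotopy from $cp$ to $cw$. In the same way there is a homotopy from $cq$ to $cw$.

For (1), let $p$ and $q$ be the two routes from $(0,0)$ to $(1,1)$ along the boundary of $I^2$. ∎

## 3. Proof of the theorem

Call a cube *small* if its image lies in some $X_i$. Define the two *halves* of a d-path $a$, and of a square $A$, by
$$
a_\varepsilon(t)=a\Big(\frac{\varepsilon+t}{2}\Big),\qquad
A_\varepsilon(s,t)=A\Big(\frac{\varepsilon+t}{2},\,s\Big)\qquad(\varepsilon=0,1).
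$$
Thus $a=a_0*a_1$, and the halves of $a*a'$ are exactly $a$ and $a'$. In the halves of a square the coordinates are swapped, so that repeated halving cuts alternately in the two directions:
$$
(A_\varepsilon)_\delta(s,t)=A\Big(\frac{\varepsilon+s}{2},\,\frac{\delta+t}{2}\Big).
$$

**Lemma 2 (induction by halving).** *Let $n$ be $1$ or $2$. Suppose that a property holds for all small $n$-cubes, and holds for an $n$-cube whenever it holds for both halves. Then it holds for all $n$-cubes in $X$.*

*Proof.* Suppose it fails for $c$. Then it fails for a half of $c$, for a half of that half, and so on. These cubes have images $c(R_1),c(R_2),\dots$, where $R_1\supset R_2\supset\cdots$ are closed boxes in $I^n$ with diameters tending to $0$. Let $z$ be the common point of the boxes. Since $c(z)$ is interior to some $X_i$, continuity gives $c(R_k)\subset X_i$ for large $k$. So the property fails for a small cube, a contradiction. ∎

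**Proof of the theorem.** Put $Fx=F_ix$ for a point $x\in X_i$, and $f(a)=F_i[a]$ for a d-path $a$ in $X_i$. By hypothesis, neither depends on $i$. For any d-path $a$ in $X$, define
$$
\Phi(a)=
\begin{cases}
f(a)&\text{if $a$ is small},\\
\Phi(a_0)\,\Phi(a_1)&\text{otherwise}.
\end{cases}
\tag{2}
$$

*Step 1: the recursion terminates and yields an arrow $F(a(0))\to F(a(1))$.* This is true for small paths, and it is true for a path if it is true for both halves. Apply Lemma 2.

*Step 2: every d-path $a$ satisfies*
$$
\Phi(a)=\Phi(a_0)\,\Phi(a_1). \tag{3}
$$
If $a$ is not small, this is the definition. If $a$ lies in $X_i$, so do its halves, and (3) holds because $a=a_0*a_1$ and $F_i$ is a functor.

*Step 3: the sides of every square $A$ satisfy*
$$
\Phi(b)\,\Phi(r)=\Phi(\ell)\,\Phi(u). \tag{4}
$$
If $A$ lies in $X_i$, apply $F_i$ to relation (1) in $\Pi X_i$. By Lemma 2, it remains to prove (4) for $A$ assuming it for $A_0$ and $A_1$. Let $m=A(\frac12,\cdot)$.

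$$
\begin{array}{ccccc}
\bullet&\xrightarrow{\ u_0\ }&\bullet&\xrightarrow{\ u_1\ }&\bullet\\
{\scriptstyle \ell}\big\uparrow&&{\scriptstyle m}\big\uparrow&&{\scriptstyle r}\big\uparrow\\
\bullet&\xrightarrow[\ b_0\ ]{}&\bullet&\xrightarrow[\ b_1\ ]{}&\bullet
\end{array}
$$

The sides of $A_0$ are $(\ell,u_0,b_0,m)$, and those of $A_1$ are $(m,u_1,b_1,r)$. Using (3), then (4) for $A_1$ and for $A_0$, then (3) again, we get
$$
\Phi(b)\Phi(r)
=\Phi(b_0)\Phi(b_1)\Phi(r)
=\Phi(b_0)\Phi(m)\Phi(u_1)
=\Phi(\ell)\Phi(u_0)\Phi(u_1)
=\Phi(\ell)\Phi(u).
$$

*Step 4: conclusion.* Constant paths are small, so $\Phi$ sends them to identities. For a homotopy, (4) therefore says $\Phi(b)=\Phi(u)$. Hence $F[a]=\Phi(a)$ is well defined. It preserves composition, by (3) applied to $a*a'$, and it restricts to each $F_i$ by the first line of (2).

Any other such functor agrees with $F$ on points and on small paths. It agrees with $F$ on $[a]=[a_0][a_1]$ whenever it does so on $[a_0]$ and $[a_1]$. By Lemma 2, it equals $F$. ∎

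## 4. The retract form

Grandis proves part (b) of his theorem by showing that the square in question is a retract of a pushout square. In fact, the hypotheses of (b) imply the hypothesis of (a).

**Corollary.** *Let $X_i\subset Y_i$ $(i=1,2)$ be subspaces of a d-space $Y=\operatorname{int}Y_1\cup\operatorname{int}Y_2$. Suppose there are retractions $p_i\colon Y_i\to X_i$ that agree on $Y_1\cap Y_2$. Then, with $X=X_1\cup X_2$, the square in §1 is a pushout.*

*Proof.* If $x\in X_2\cap Y_1$, then $x=p_2(x)=p_1(x)\in X_1$. Thus $X\cap Y_1=X_1$, and symmetrically $X\cap Y_2=X_2$. The sets $X\cap\operatorname{int}Y_i$ are therefore contained in the respective $X_i$. They are open in $X$ and cover it, so the theorem applies. ∎

Grandis's part (b) is the case $Y=X$. The corollary does not even need the retractions to be continuous.

Two details of the wording in the arXiv version of [7] deserve a comment.

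- The statement prints the inclusions as $Y_i\subset X_i$, whereas its proof uses $X_i\subset Y_i$. With the printed inclusions, the interiors of the $X_i$ cover $X$, and the theorem applies directly.
- The condition $X=X_1\cup X_2$ is tacit there. A pushout requires it on objects, and it does not follow from the other hypotheses: take $Y_1=Y_2=X$ with two points, and $X_1=X_2$ equal to one of them.

## 5. Comparison with the subdivision proof

Both proofs use the category structure of $\Pi X$, relation (1), and compactness. The remaining work compares as follows.

| Task | Subdivision proof [7] | This proof |
|---|---|---|
| Reach small pieces | Lebesgue's covering lemma, quoted | Lemma 2, proved above |
| Relate a path to its pieces | $n$-fold concatenation and reparametrisation | The equality $a=a_0*a_1$ |
| Independence of the subdivision | Common refinement | Not needed |
| Preservation of composition | Compatible subdivisions of two paths | The defining equation |
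| Homotopy invariance | Double induction over an $n\times n$ grid | One computation with two squares |
| Part (b) | Retracts of pushout squares | A special case of (a) |

Working with paths of variable length eases the second and fourth tasks in the subdivision proof. It leaves the common refinement and the grid in place.

Independence of the subdivision is not concealed in Steps 1 and 2. Those steps use only the identity $f(a)=f(a_0)f(a_1)$ for small paths. They use neither associativity nor invariance under reparametrisation, and they remain valid in situations where independence of the subdivision is false.

For example, let $f(a)=\int_0^1a(t)\,dt$ for increasing paths in $\mathbb R$, and take the product $x\cdot y=(x+y)/2$. Then $f(a)=f(a_0)\cdot f(a_1)$, so recursion (2) recovers the integral from its values on small paths. Yet the path $a(t)=t$ has value $\frac12$, while the product of the values of its three thirds is $\frac7{12}$ or $\frac5{12}$, depending on the bracketing.

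## Appendix: $\Pi X$ is a category

This standard fact [7, Theorem 3.2(a)] is presupposed by the statement of the theorem. We prove it using only the first assertion of Lemma 1, which does not involve the category structure.

*Composition is well defined.* Let $H$ and $K$ be homotopies such that the right side of $H$ equals the left side of $K$. Define a continuous map by $L(s,t)=H(2s,t)$ for $s\le\frac12$ and $L(s,t)=K(2s-1,t)$ for $s\ge\frac12$.

Let $p$ be a continuous increasing path in $I^2$. If $p$ stays in $\{s\le\frac12\}$ or in $\{s\ge\frac12\}$, then $Lp$ is a d-path. Otherwise there is $\tau\in(0,1)$ such that $p$ lies in the first set on $[0,\tau]$ and in the second on $[\tau,1]$. Then $Lp$ is an increasing reparametrisation of the concatenation of the d-paths $t\mapsto Lp(\tau t)$ and $t\mapsto Lp(\tau+(1-\tau)t)$, so it is again a d-path.

Thus $L$ is a homotopy from the concatenation of the bottom sides to the concatenation of the upper sides. Taking $H$ or $K$ independent of $t$ shows that $[a*a']$ depends only on $[a]$ and $[a']$.

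*Identities and associativity.* Concatenating $a$ with a constant path on either side gives $a\varphi$, where $\varphi(t)=\max(2t-1,0)$ or $\varphi(t)=\min(2t,1)$. Also
$$(a*a')*a''=\big(a*(a'*a'')\big)\psi,$$
where $\psi$ is the piecewise linear map sending $0,\frac14,\frac12,1$ to $0,\frac12,\frac34,1$. By Lemma 1 with $n=1$, these reparametrisations do not change the class.

Finally, the inclusion of a subspace preserves constant paths, concatenations and homotopies, so it induces a functor. ∎
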